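\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\title{Chi-Square Calibration of Two-Stage Copula Tests\\ for Arbitrarily Rare Microbial Taxa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dependence between two microbial taxa can be tested with a two-stage likelihood ratio in a Frank copula model with zero-inflated beta margins. The re-scaled statistic is known to have a $\chi^2_1$ limit under regularity conditions when the parameters are fixed. We show that its accuracy is governed by $N=nq_1q_2$, where $n$ is the sample size and $q_1,q_2$ are the prevalences. For bounded null values, the chi-square limit holds if and only if $N\to\infty$. The Kolmogorov error is $O(N^{-1/2})$, uniformly over all prevalences and all beta distributions, with no regularity assumptions. For the test of independence, the tail probability at $x^2$ has relative error at most $C(1+x)/\sqrt N$ for $x\le c\sqrt N$, with absolute constants. A Poisson limit shows that these two rates, and this range, are optimal. The upper bounds extend to regression margins and yield false discovery rate control for networks with $\exp\{o(N)\}$ candidate edges.
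\end{abstract}

\section{Introduction}

A microbiome study records the relative abundances of hundreds of taxa, many of which are absent from most samples. One of its aims is to find the pairs of taxa that vary together. For this purpose \citet{deek} joined two zero-inflated beta margins with a Frank copula. They fit the margins first and the dependence parameter second, and they re-scale the likelihood ratio to account for the first stage. Their Theorem 1 states that, under standard regularity conditions, the re-scaled statistic converges to $\chi^2_1$.

That theorem holds the parameters fixed and gives no error bound, which leaves two practical questions open. The first is how rare the taxa may be, since the information about dependence degenerates as the prevalences tend to zero. The second is whether small $p$-values are accurate. A network analysis compares them with very small thresholds, so it requires control of the relative error in the tail.

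The limit theory for two-stage procedures goes back to \citet{shih}, \citet{liang} and \citet{joe}. \citet{nasri} extended asymptotic normality to arbitrary fixed margins, including margins with atoms. For the ordinary likelihood ratio, \citet{anastasiou} obtained bounds of order $n^{-1/2}$ for smooth test functions. Kolmogorov bounds of that order for nonlinear statistics are due to \citet{chen} and \citet{pinelis}, among others, and relative errors for likelihood ratios in regular models are a classical subject of saddlepoint theory \citep{jensen,skovgaard}. These results involve constants or conditions that depend on the model, and they do not provide uniformity as the information degenerates. That the number of events acts as the sample size is familiar from rare-event logistic regression \citep{wang}.

In this paper we answer both questions, with bounds that are uniform over the entire marginal parameter space. The dependence parameter is maximized over the whole real line, although the log-likelihood need not be concave. The beta shapes may tend to zero or infinity, although their estimators may then be inconsistent. We also identify the exact condition for the chi-square limit, and the law that replaces it for two rare taxa.

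Section 2 describes the model and Section 3 states the theorems. Section 4 applies them to networks, and Section 5 discusses what remains open. The theorems are proved in the Appendix.

\section{The Copula Model with Zero-Inflated Beta Margins}

\subsection{Margins and copula}

For $k=1,2$, the abundance $X_k$ is zero with probability $p_k=1-q_k$. Otherwise it has the beta law $G_k$, with shapes $a_k=\mu_k\phi_k$ and $b_k=(1-\mu_k)\phi_k$. We allow every $q_k\in(0,1]$ and every $a_k,b_k>0$, and write $\gamma_k=(q_k,a_k,b_k)$. The margins are joined by the Frank copula
\[
C_\theta(s,t)=-\frac1\theta\log\Big\{1+\frac{(e^{-\theta s}-1)(e^{-\theta t}-1)}{e^{-\theta}-1}\Big\},\qquad C_0(s,t)=st .
\]
Its density $c_\theta(s,t)$ is smooth and positive on $\R\times[0,1]^2$. It satisfies $c_\theta(s,t)=c_\theta(1-s,1-t)=c_{-\theta}(s,1-t)$, and $C_\theta\le C_0$ for $\theta\le0$ \citep{nelsen}. We put
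\[
\sigma(\theta)=c_\theta(0,0)=\theta/(1-e^{-\theta}).
\]
This function is convex, has a positive derivative, and maps $\R$ onto $(0,\infty)$.

\subsection{The joint density relative to independence}

Let $D_k=1(X_k>0)$ and $W_k=\bar G_k(X_k)$, where $\bar G_k$ is the beta survival function. Thus $W_k=1$ when $X_k=0$. By the symmetry of $c_\theta$, we may take $(S_1,S_2)\sim C_\theta$, $D_k=1(S_k\le q_k)$ and $q_kW_k=\min(S_k,q_k)$.

Let $r(\theta,q,d,w)$ be the value of $c_\theta(s_1,s_2)$ obtained by setting $s_k=q_kw_k$ if $d_k=1$, and averaging over $s_k\in[q_k,1]$ if $d_k=0$. The joint density of \citet{gunawan} is $r(\theta,q,D,W)$ times the product of the marginal densities. In other words, $r=dP_\theta/dP_0$, where $P_\theta$ is the law of $(X_1,X_2)$ with the given margins. We write $f=\log r$.

\section{Two-Stage Estimation and Uniform Inference}

\subsection{The re-scaled statistic}

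We observe $n$ independent pairs, indexed by $l$. Let $m_k=\sum_lD_{kl}$ and $\tilde q_k=m_k/n$. Let $\tilde G_k$ be the beta maximum likelihood fit to the positive values, and let $\tilde W_{kl}$ be its survival function at $X_{kl}$. Define
\[
L(\theta)=\sum_{l=1}^nf(\theta,\tilde q,D_l,\tilde W_l),\qquad
\Lambda=2\Big\{\sup_{\theta\in\R}L(\theta)-L(\theta_0)\Big\}.
\]
If some $m_k<2$, the fit does not exist and all test statistics are set to zero.

Let $g_k$ be the marginal score for $\gamma_k$, omitting the coordinate $q_k$ if $q_k=1$. Put $\J_{kk}=\Cov(g_k)$, $\I=\E(\partial_\theta f)^2$ and $\I_{\theta k}=-\E\,\partial_\theta\partial_{\gamma_k}^\top f$, all at $\theta_0$. The statistic of \citet{deek} is
\[
\Lambda'=\omega\Lambda,\qquad \omega=\frac{\I}{\I+\Var(\zeta_1+\zeta_2)},\qquad \zeta_k=-\I_{\theta k}\J_{kk}^{-1}g_k .
\]
We write $\tilde\omega$ for $\omega$ evaluated at $\theta_0$ and the fitted margins. When $\theta_0=0$, both factors equal one.

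\subsection{Accuracy of the chi-square approximation}

The effective sample size is the expected number of co-occurrences under independence,
\[
N=nq_1q_2 .
\]

\begin{theorem}\label{t1}
For each $K>0$ there is a constant $C$, depending only on $K$, such that for all $n$, all marginal parameters and all $|\theta_0|\le K$,
\begin{gather}
\sup_{y\in\R}\big|P_{\theta_0}(\Lambda'\le y)-P(\chi_1^2\le y)\big|\le \frac C{\sqrt N},\label{be}\\
\Big|\frac{P_{\theta_0}(\Lambda'>x^2)}{P(\chi^2_1>x^2)}-1\Big|\le C\,\frac{1+x^3}{\sqrt N},\qquad 0\le x\le N^{1/6}.\label{cr}
\end{gather}
Both bounds also hold for $\tilde\omega\Lambda$.
\end{theorem}

For the test of independence the cubic term disappears, and the range is much longer.

\begin{theorem}\label{t2}
There are absolute constants $C,c>0$ such that, for $\theta_0=0$, all $n$ and all marginal parameters,
\[
\Big|\frac{P_0(\Lambda'>x^2)}{P(\chi^2_1>x^2)}-1\Big|\le C\,\frac{1+x}{\sqrt N},\qquad 0\le x\le c\sqrt N .
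\]
\end{theorem}

\subsection{The exact threshold and optimality}

\begin{theorem}\label{t3}
Let $n\to\infty$, with all parameters allowed to depend on $n$ and with $\theta_0$ bounded.
\begin{enumerate}
\item[(a)] $\Lambda'\xrightarrow{D}\chi^2_1$ if and only if $N\to\infty$.
\item[(b)] Suppose that $q_1,q_2\to0$, $N\to\lambda\in(0,\infty)$ and $\lambda\sigma(\theta_0)\to\lambda_0$. Then
\[
\Lambda'\xrightarrow{D}2\{\Xi\log(\Xi/\lambda_0)-\Xi+\lambda_0\},\qquad \Xi\sim\mathrm{Poisson}(\lambda_0).
\]
\item[(c)] In (b), let $\theta_0=0$ and $\lambda\ge1$. For each integer $j\in[\lambda,2\lambda]$, the limit has an atom at $x_j^2=2\{j\log(j/\lambda)-j+\lambda\}$. Its mass is at least $c(1+x_j)\lambda^{-1/2}P(\chi^2_1>x_j^2)$, where $c>0$ is absolute.
\end{enumerate}
The same statements hold for $\tilde\omega\Lambda$.
\end{theorem}

The chi-square tail is continuous, so on one side of each atom it errs by at least half the mass. The points $x_j\ge0$ run from near zero to about $0.88\sqrt\lambda$. Hence the error in Theorem \ref{t2} has the best possible order throughout its range, and the tail ratio need not tend to one when $x$ is of order $\sqrt N$. Taking $j=\lceil\lambda\rceil$ shows that the rate in \eqref{be} is optimal.

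The constant in \eqref{be} must depend on $K$. Indeed, the limit in (b) has an atom of mass at least $e^{-\lambda_0}$. However large $\lambda$ is, this mass tends to one as $\theta_0\to-\infty$.

\subsection{Covariate adjustment}

Suppose that each sample carries an independent copy of a covariate vector $z$. We assume that its first coordinate is one, that $|z|\le K$, and that the eigenvalues of $\E zz^\top$ are at least $1/K$. Given $z$, the model of Section 2 holds with
\[
\mathrm{logit}\,q_k(z)=z^\top\beta_{k1},\qquad \mathrm{logit}\,\mu_k(z)=z^\top\beta_{k2},\qquad \log\phi_k(z)=z^\top\beta_{k3}.
\]
The intercept of $\beta_{k1}$ may lie anywhere in $(-\infty,K]$, so the taxa can again be arbitrarily rare. The other coefficients lie in $[-K,K]$. The logistic fit is unrestricted, while $\theta$ and the coordinates of $\beta_{k2},\beta_{k3}$ are maximized over $[-K-1,K+1]$. We set $q_k=\E q_k(z)$ and let $\gamma_k$ collect the coefficients. The factor $\tilde\omega$ uses the empirical law of $z$.

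\begin{theorem}\label{t4}
Theorems \ref{t1} and \ref{t2} hold in this model, with constants depending only on $K$ and the dimension of $z$.
\end{theorem}

\section{Error Control in Microbial Networks}

Suppose that $M$ pairs are tested for independence with chi-square $p$-values, and that the procedure of \citet{by} is applied at level $\alpha\in(0,1)$. Let $N_*$ be the smallest value of $N$ among the null pairs.

\begin{corollary}
Assume that each null pair follows the model of Theorem \ref{t2} or Theorem \ref{t4}. If $\log(eM/\alpha)\le cN_*$, then under any dependence between pairs the false discovery rate is at most
\[
\alpha\Big\{1+C\sqrt{\log(eM/\alpha)/N_*}\Big\},
\]
where $c$ and $C$ have the same dependence as in the corresponding theorem.
\end{corollary}

\begin{proof}
The thresholds are $t_j=j\alpha/(MH)$, where $H=\sum_{j\le M}1/j$. Their chi-square quantiles are at most $4\log(M/\alpha)$. So a null $p$-value is at most $t_j$ with probability at most $(1+\epsilon)t_j$, where $\epsilon=C\sqrt{\log(eM/\alpha)/N_*}$. If it is rejected and lies in $(t_{j-1},t_j]$, there are at least $j$ rejections. Summation by parts bounds its contribution to the false discovery rate by $(1+\epsilon)t_1H=(1+\epsilon)\alpha/M$.
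\end{proof}

The results support screening pairs by $n\tilde q_1\tilde q_2$ instead of screening taxa by prevalence. In the American Gut analysis of \citet{deek}, $n=2754$ and the 20\% prevalence filter correspond to $N$ of about 110 or more. Their sparsest simulation without covariates has $N=5$.

\section{Discussion}

For bounded null values, one number determines whether the two-stage test is asymptotically chi-square. It also determines the worst-case error and, under independence, the range of accurate $p$-values.

Some questions remain open. For $\theta_0\ne0$ we do not know whether the term $x^3$ in \eqref{cr} is needed, and we do not characterize the limit when $|\theta_0|\to\infty$. We treat the plug-in estimate of $\omega$, but not the jackknife estimate. The covariate result uses compact parameter sets, apart from the prevalence intercepts. Finally, the constants are not evaluated, so the theorems give no numerical cutoff for $N$.

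\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

Unsubscripted $C$ and $c$ are positive constants that may change from line to line. They are absolute in Lemma \ref{beta}, and afterwards depend only on $K$ unless stated otherwise. The same applies to $O(\cdot)$ and $\asymp$. The standard normal tail is $\bar\Phi$.

Besides the inequalities of Bernstein, Berry--Esseen and Pinsker, we use two published results.
\begin{itemize}
\item \citep{kiefer}. For any bivariate distribution function $F$ and its empirical version $F_m$, we have $P(\sqrt m\sup|F_m-F|>t)\le Ce^{-t^2}$, with $C$ absolute.
\item (Cram\'er's theorem; see \citealp{saulis}). Let $\xi_l$ be i.i.d.\ and centered, with $\E|\xi|^j\le j!B^{j-2}\E\xi^2$ for $j\ge3$. Put $Y=\sum_l\xi_l/\sqrt{n\E\xi^2}$ and $\epsilon=B/\sqrt{n\E\xi^2}$. If $\epsilon\le c$ and $0\le y\le c/\epsilon$, then $|\log\{P(Y>y)/\bar\Phi(y)\}|\le C(1+y^3)\epsilon$, with absolute constants.
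\end{itemize}
Step 2 below is a self-concordance estimate in the spirit of \citet{bach}. The sample splitting in Lemma \ref{control} and the change of measure in the proof of Theorem \ref{t2} are classical devices.

\subsection*{Uniform estimates for the beta family}

Let $T(x)=(\log x,\log(1-x))^\top$. For a beta law $G$, let $\pi_G$ be the orthogonal projection in $L^2(G)$ onto the span of the coordinates of $T-\E_GT$. For $F\in C^1[0,1]$, put $\mathcal B_G(F)=\E_G\{\pi_G(F\circ\bar G)\}^2$.

\begin{lemma}\label{beta}
Let $G$ and $\tilde G$ be any beta laws, and let $\Delta=\KL(\tilde G\|G)$.
\begin{enumerate}
\item[(a)] If $|F|\le1$, then $\E_Ge^{c|\pi_GF|}\le C$ and $|\E_{\tilde G}F-\E_GF-\E_{\tilde G}\pi_GF|\le C\Delta$.
\item[(b)] If $\tilde G$ is the maximum likelihood fit to $m\ge2$ independent draws from $G$, then $P(m\Delta>t)\le4e^{-ct}$ for $0\le t\le cm$.
\item[(c)] If $|F|,|F'|\le1$ and $\Delta\le c$, then $|\mathcal B_{\tilde G}(F)-\mathcal B_G(F)|\le C\sqrt\Delta$.
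\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the information.} Let $G$ have shapes $(a,b)$ and mean $\mu=a/(a+b)$. For $h\in\R^2$ put $s_h=h^\top(T-\E_GT)$, $\alpha=h_1/a$ and $\beta=h_2/b$. With $\psi$ the digamma function,
\[
Q(h):=\E_Gs_h^2=h_1^2\psi'(a)+h_2^2\psi'(b)-(h_1+h_2)^2\psi'(a+b).
\]
Since $\psi'(x)=\int_0^\infty e^{-xt}\sigma(t)\,dt$, we have
\[
\varrho(x):=x^2\psi'(x)-x=\int_0^\infty xe^{-xt}\sigma'(t)\,dt .
\]
On $[0,\infty)$, $\sigma'$ increases from $1/2$ to $1$. Hence $\varrho$ is decreasing, $1/2\le\varrho\le1$, and $|x\varrho'(x)|\le2$. Substitution gives
\begin{align*}
Q(h)={}&\mu(1-\mu)\{a+b+\varrho(a+b)\}(\alpha-\beta)^2\\
&+\{\varrho(a)-\mu\varrho(a+b)\}\alpha^2+\{\varrho(b)-(1-\mu)\varrho(a+b)\}\beta^2 .
\end{align*}
Because $0\le\varrho(a)-\varrho(a+b)\le\min(1/2,2b/a)$, the coefficient of $\alpha^2$ is of exact order $1-\mu$. Likewise that of $\beta^2$ is of exact order $\mu$. Therefore
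\begin{equation}\label{Q}
Q(h)\asymp\alpha^2+\kappa(\alpha-\beta)^2\quad\text{if }a\le6b,\qquad\text{where }\kappa=a+a/b .
\end{equation}
For all shapes, $Z=-b\log(1-X)$ satisfies $\E_GZ\le ab\psi'(b)\le\kappa$.

\emph{Step 2: stability.} Put $\|h\|^2=\alpha^2+\beta^2+Q(h)$. We claim that if $\|h'\|\le1/2$, then moving the shapes to $(a,b)+h'$ increases $Q(h)$ by at most a constant factor. By the symmetry $x\mapsto1-x$, assume $a\le b$. The move changes $|\alpha|$ and $\kappa$ by bounded factors. It replaces $\alpha-\beta$ by
\[
\frac{(\alpha-\beta)(1+\alpha')+\alpha(\beta'-\alpha')}{(1+\alpha')(1+\beta')},
\]
where $\alpha',\beta'$ correspond to $h'$. Since $\kappa(\alpha'-\beta')^2\le CQ(h')\le C$, the claim follows from \eqref{Q}.

The moved law is the tilt of $G$ by $e^{s_{h'}}$. Integrating along the move shows that $\log\E_Ge^{s_{h'}}\le CQ(h')$. By Cauchy--Schwarz, it also shows that the tilted mean of $s_h$ is $O(\sqrt{Q(h)})$. Hence, for all shapes and all $\|h'\|\le1/2$,
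\begin{equation}\label{tilt}
\log\E_Ge^{s_{h'}}\le CQ(h'),\qquad \E_Gs_h^2e^{s_{h'}}\le CQ(h),\qquad \E_GZe^{s_{h'}}\le C\kappa .
\end{equation}

Now let $|F|\le1$ and $\pi_GF=s_h$. We show that $\|h\|\le C$, again assuming $a\le b$. Since $Q(h)\le1$, we have $|\alpha|\le C$. The normal equation in the direction $(0,b)$ reads
\[
\beta Q(0,b)-\alpha ab\psi'(a+b)=\E_G\{F(\E_GZ-Z)\}.
\]
The second term on the left and the right side are $O(\kappa)$, while $Q(0,b)\asymp\kappa$. So $|\beta|\le C$. Applying \eqref{tilt} with $h'=\pm ch$, we get for all shapes and every score $s$
\begin{equation}\label{proj}
\E_Ge^{c|\pi_GF|}\le C,\qquad \E_Gs^2e^{c|\pi_GF|}\le C\E_Gs^2,\qquad \E_GZe^{c|\pi_GF|}\le C\kappa .
\end{equation}

\emph{Step 3: proof of (a).} The mean parameter space of a regular exponential family is convex. So we can join $G$ to $\tilde G$ by beta laws $G_u$, $0\le u\le1$, for which $\E_uT$ is affine in $u$. Let $g_u$ be the density and $s_u=\dot g_u/g_u$. Then $\ddot g_u/g_u=s_u^2+\dot s_u$ is orthogonal to $1$ and $T$ in $L^2(G_u)$, while $\dot s_u$ lies in their span. By \eqref{proj},
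\[
\Big|\frac{d^2}{du^2}\E_uF\Big|=\big|\E_u\{(F-\E_uF-\pi_{G_u}F)s_u^2\}\big|\le C\E_us_u^2=C\frac{d^2}{du^2}\KL(G_u\|G).
\]
At $u=0$, the divergence and its derivative vanish, and the derivative of $\E_uF$ is $\E_{\tilde G}\pi_GF$. Integrating twice proves (a).

\emph{Step 4: proof of (b).} Assume $a\le b$, and put $Z_0=-a\log X-b\log(1-X)$. Evaluate the Cram\'er transforms of $Z_0$ and $Z$ under $G$ at $\E_{\tilde G}Z_0$ and $\E_{\tilde G}Z$ respectively, and let $\epsilon$ be the larger value. The variational formula for the divergence gives $\epsilon\le\Delta$. We prove that $\Delta\le C\epsilon$ whenever $\epsilon\le c$.

Let $G'$ have shapes $(a,b')$, with $b'$ chosen so that $\E_{G'}Z=\E_{\tilde G}Z$. Writing $Q_{a,u}$ for $Q$ at shapes $(a,u)$, and integrating over $u$ between $b$ and $b'$,
\begin{equation}\label{leg}
\int|b/u-1|\,Q_{a,u}(0,u)\,\frac{du}u=\KL(G'\|G)\le\epsilon .
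\end{equation}
By \eqref{Q}, the range $[a/2,a]$ would contribute at least a positive constant. So $b'\ge a/2$.

Since $\|(a,b)\|\le C$, \eqref{tilt} gives $\log\E_Ge^{t(Z_0-\E_GZ_0)}\le Ct^2$ for $|t|\le c$. Thus $\E_{\tilde G}Z_0$ and $\E_{G'}Z_0$ both lie within $C\sqrt\epsilon$ of $\E_GZ_0$. Their difference $\delta=\E_{\tilde G}Z_0-\E_{G'}Z_0$ is therefore $O(\sqrt\epsilon)$. Let $(a,b')+h$ be the shapes of $\tilde G$, and let $\alpha=h_1/a$. The symmetrized divergence between $\tilde G$ and $G'$ is
\[
J=h^\top(\E_{\tilde G}T-\E_{G'}T)=-\alpha\delta=\int_0^1Q_{(a,b')+uh}(h)\,du .
\]
For $u\le\min\{1/2,1/(2|\alpha|)\}$, the first shape lies in $[a/2,3a/2]$ and the second is at least $a/4$. Hence \eqref{Q} gives $|\alpha\delta|\ge c\min(\alpha^2,|\alpha|)$. For small $\epsilon$ this forces $|\alpha|\le C|\delta|$, so that $J\le C\epsilon$. Finally,
\[
\Delta=\KL(\tilde G\|G')+\KL(G'\|G)\le J+\epsilon\le C\epsilon .
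\]
For the maximum likelihood fit, $\E_{\tilde G}T$ is the sample mean of $T$. Chernoff's bound then gives $P(m\epsilon>t)\le4e^{-t}$, and (b) follows.

\emph{Step 5: proof of (c).} We may center $F$. We have
\[
\mathcal B_G(F)=\max_h\{2\Cov_G(F\circ\bar G,h^\top T)-\Var_G(h^\top T)\}.
\]
Write $\pi=\pi_G(F\circ\bar G)$. The derivative of $\mathcal B_G(F)$ along a curve with score $s$ is
\[
\E\{s(2\pi\,F\circ\bar G-\pi^2)\}+2\E\{\pi\,(F'\circ\bar G)\,\dot{\bar G}\},\qquad\text{where }|\dot{\bar G}|\le\E|s| .
\]
Its modulus is at most $C\E\{|s|(1+\pi^2)\}\le C(\E s^2)^{1/2}$. The segment from $G'$ to $\tilde G$ therefore changes $\mathcal B$ by at most $C\sqrt J\le C\sqrt\Delta$.

On the segment from $G$ to $G'$, put $\kappa_u=a+a/u\asymp Q_{a,u}(0,u)$. The last bound in \eqref{proj} shows that the derivative in $\log u$ is at most $C\min(\kappa_u,\sqrt{\kappa_u})$. For $u\in[b/2,2b]$ we have $\kappa_u\asymp\kappa_b$, and we use $\sqrt{\kappa_u}$. By \eqref{leg}, this part contributes $O(\sqrt\epsilon)$. Elsewhere $|b/u-1|\ge1/2$, and we use $\kappa_u$. That part contributes $O(\epsilon)$.
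\end{proof}

\subsection*{The likelihood and a control variable}

Put $\rho=q_1^{1-d_1}q_2^{1-d_2}$ and $\nu(d)=nq_1^{d_1}q_2^{d_2}$. Note that $\nu(d)\ge N$ and $\rho\sqrt{\nu(d)}\le\sqrt N$. Write $f_\theta=f(\theta,q,D,W)$. Unless stated otherwise, probabilities and expectations are taken at $\theta_0$.

\begin{lemma}\label{smooth}
For each $d$, the functions $(r-1)/(\theta\rho)$ and $f/(\theta\rho)$ extend smoothly to $(\theta,q,w)\in\R\times[0,1]^4$. For $\theta$ and $\theta_0$ in a fixed bounded interval,
\[
\E\rho\le Cq_1q_2,\qquad \I\asymp q_1q_2,\qquad \E(f_{\theta_0}-f_\theta)\ge cq_1q_2(\theta-\theta_0)^2 .
\]
Also, $\partial_\theta f$, $\partial_{q_k}f$ and $\partial_{w_k}f$ at $\theta_0$ have conditional mean zero given $X_k$.
\end{lemma}

\begin{proof}
An average over $[q_k,1]$ has the form $\int_0^1g(q_k+(1-q_k)y)\,dy$, so $r$ is smooth. Further, $r-1$ vanishes at $\theta=0$. If $d_k=0$, it also vanishes at $q_k=0$, because the copula has uniform margins. This gives the factorization of $r-1$, and that of $f$ follows since $r>0$. The upper bounds follow from $nP(D=d)\le C\nu(d)$.

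Since $\sigma'>0$, we have $\partial_\theta c_\theta\ge c$ on a fixed square $[0,c]^2$. Restrict the information integral and the squared Hellinger distance to $D=(1,1)$ and $W\in[0,c]^2$. This gives both lower bounds.

Finally, the integral of $r$ over the marginal law of $X_{3-k}$ equals one identically in $(\theta,q_k,d_k,w_k)$. Differentiating proves the last claim.
\end{proof}

Let $\Delta_k=\KL(\tilde G_k\|G_k)$. Then $m_k\Delta_k$ is the supremum of the beta log-likelihood ratio of the positive values against $G_k$. We use this as its definition when $m_k<2$. Let $V=V_{\theta_0}$ be the maximum of $1$, $\sqrt{m_1\Delta_1}$, $\sqrt{m_2\Delta_2}$ and
\[
\max_d\ \nu(d)^{-1/2}\sup_{y\in[0,1]^2}\Big|\sum_l1(D_l=d,W_l\le y)-nP_{\theta_0}(D=d,W\le y)\Big| .
\]
Theorems \ref{t1} and \ref{t2} are trivial for bounded $N$. So, until the proof of Theorem \ref{t3}, we take $N$ larger than a suitable constant.

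\begin{lemma}\label{control}
Let $0\le t\le\sqrt N$.
\begin{enumerate}
\item[(a)] $P(V>t)\le Ce^{-ct^2}$.
\item[(b)] Let $Y=\sum_ly_l$, where $y_l$ is a fixed centered function of observation $l$. Suppose that $\Var\,Y\asymp1$ and $n\E|y_1|^3\le C/\sqrt N$. Then for every interval $U$,
\[
P(Y\in U,\ V>t)\le C(|U|+N^{-1/2})e^{-ct^2}.
\]
\item[(c)] $|V_{\theta_0}-V_0|\le C|\theta_0|\sqrt N$ whenever $V_0$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of observations with $D=d$ is binomial, with mean at most $C\nu(d)$. Apply Bernstein's inequality to this count, and Kiefer's inequality conditionally on it. Next, $m_k\ge cnq_k$ outside an event of probability $Ce^{-cN}$. Given the indicators $D_{kl}$, the positive values of $X_k$ are i.i.d.\ from $G_k$, so Lemma \ref{beta}(b) applies. This proves (a) for $t\le c\sqrt N$, and hence for $t\le\sqrt N$ after decreasing $c$.

Split the sample into two nearly equal halves. Define $V^{(1)}$ and $V^{(2)}$ on the halves, keeping the normalizations $\nu(d)$. Both satisfy (a). Every term in $V$ is subadditive, so $V\le V^{(1)}+V^{(2)}$. If $V>t$, then one half has $V^{(i)}>t/2$. Condition on that half and apply the Berry--Esseen theorem to the other half of $Y$. This proves (b).

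Part (c) follows from $|r-1|\le C|\theta_0|\rho$ and $\rho\,\nu(d)=N$.
\end{proof}

Let $\mathcal G=\{V\le\eta\sqrt N\}$, where $\eta$ is a small constant that we decrease finitely many times. Write $\delta_k=\tilde q_k/q_k-1$ and $\tilde W_k=W_k+e_k(W_k)$. The function $e_k$ vanishes at $0$ and $1$, and $\int_0^1|e_k'|$ is the $L^1$ distance between the densities of $\tilde G_k$ and $G_k$. By Pinsker's inequality,
\begin{equation}\label{marg}
|\delta_k|+\sqrt{\Delta_k}+\int_0^1|e_k'|\le CV/\sqrt N\le C\eta\qquad\text{on }\mathcal G .
\end{equation}

\subsection*{Large values of the dependence parameter}

\begin{lemma}\label{large}
Let $m_{11}=\sum_lD_{1l}D_{2l}$. There is a constant $K_0$ such that, on $\mathcal G$,
\begin{equation}\label{far}
L(\theta)\le(m_{11}+CN)\log(2|\theta|)-cN|\theta|\qquad\text{for }|\theta|\ge K_0 .
\end{equation}
Consequently, on $\mathcal G$ the supremum of $L$ is attained in a fixed interval $[-K_1,K_1]$.
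\end{lemma}

\begin{proof}
For $\theta>0$,
\[
c_\theta(s,t)=\frac{\theta(1-e^{-\theta})e^{-\theta(s+t)}}{\{e^{-\theta s}+e^{-\theta t}-e^{-\theta(s+t)}-e^{-\theta}\}^2}.
\]
The term in braces lies between $(1-e^{-\theta})e^{-\theta\min(s,t)}$ and $2e^{-\theta\min(s,t)}$. Thus
\begin{equation}\label{frank}
\tfrac18\theta e^{-\theta|s-t|}\le c_\theta(s,t)\le2\theta e^{-\theta|s-t|}\qquad(\theta\ge1).
\end{equation}

Let $|\theta|\ge2$, $u=\log(2|\theta|)$ and $\tilde p_k=1-\tilde q_k$. An observation with $D=(1,1)$ contributes at most $u$ to $L$. One with $D=(0,1)$ contributes at most $\min\{u,\log(1/\tilde p_1)\}\le2\tilde q_1u$. Similarly, one with $D=(1,0)$ contributes at most $2\tilde q_2u$. These baseline bounds sum to at most $(m_{11}+CN)u$. An observation with $D=(0,0)$ has
\[
r=1+\frac{\Pi-\tilde q_1\tilde q_2}{\tilde p_1\tilde p_2},\qquad\Pi=C_\theta(\tilde q_1,\tilde q_2).
\]
Assume without loss of generality that $q_1\ge q_2$, and let $M_0\ge4$ be a large constant.

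\emph{Case 1: $\theta\le-2$.} The $(0,0)$ terms are nonpositive. On $\mathcal G$, at least $cN$ observations have $W_1,W_2\le1/5$, and hence $\tilde q_k\tilde W_k\le1/4$ for both $k$. By \eqref{frank} and $c_{-\theta}(s,t)=c_\theta(s,1-t)$, each of them falls at least $|\theta|/2$ below its baseline. This gives \eqref{far}.

\emph{Case 2: $\theta q_1\ge M_0$.} There are at most $n\tilde p_2$ terms with $D=(0,0)$, and each has $r\le1/\tilde p_2$. They total at most $n\tilde q_2\le2N\theta/M_0$.

The event $\{W_2\le1/5,\ W_1>4/5\}$ has probability at least $cq_2$. On $\mathcal G$ it therefore occurs at least $cnq_2$ times. Each such observation has $\tilde q_2\tilde W_2\le q_1/4$ and $\tilde q_1\tilde W_1\ge3q_1/4$. By \eqref{frank}, it has $r\le2\theta e^{-\theta q_1/2}$ if $D_1=1$, and $r\le\min(2\theta,2/\tilde p_1)e^{-\theta q_1/2}$ if $D_1=0$. So it falls below its baseline by at least $\theta q_1/2-\log2\ge\theta q_1/4$. The total reduction is at least $cN\theta$, with $c$ independent of $M_0$. Fixing $M_0$ large enough gives \eqref{far}.

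\emph{Case 3: $\theta\ge K_0$ and $\theta q_1<M_0$.} Now $q_2\le q_1<M_0/K_0$. For large $K_0$, the $(0,0)$ terms total at most $1.2\,n\Pi$. By \eqref{frank}, $c_\theta\asymp\theta$ on $[0,2q_1]^2$, so $n\Pi\ge cN\theta$.

Put $y(w)=\partial_1C_\theta(\tilde q_1w,\tilde q_2)$. This function is decreasing, has $\max y\le C\min y$, and has integral $\Pi/\tilde q_1$ over $[0,1]$. A $(1,0)$ term equals
\[
\log\{(1-y(\tilde W_1))/\tilde p_2\}\le2\tilde q_2-y(\tilde W_1).
\]
On $\mathcal G$, the function $w\mapsto\#\{l:D_l=(1,0),\tilde W_{1l}\le w\}/(n\tilde q_1)$ is uniformly within $C(\eta+q_1)$ of $w$. Integration by parts shows that the values $y(\tilde W_{1l})$ for these observations sum to at least $0.8\,n\Pi$, provided $\eta$ is small and $K_0$ is large. The same holds for the $(0,1)$ terms. Thus $L(\theta)\le(m_{11}+CN)u-0.4\,n\Pi$, which gives \eqref{far}.

Finally, $m_{11}\le CN$ on $\mathcal G$, and $L(0)=0$. So \eqref{far} confines the maximum to a bounded interval.
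\end{proof}

\subsection*{Expansions}

We take $K_1\ge K+1$.

\begin{lemma}\label{expand}
Let $\xi=\partial_\theta f_{\theta_0}+\zeta_1+\zeta_2$. Then
\[
\E\xi=0,\qquad \E\xi^2=\I/\omega\asymp q_1q_2,\qquad \E|\xi|^j\le j!C^jq_1q_2\quad(j\ge2).
\]
Moreover, $1-\omega\le C\max(q_1,q_2)$, and $\omega=1$ if $\theta_0=0$. On $\mathcal G$, uniformly for $|\theta|\le K_1$,
\begin{align}
L^{(j)}(\theta)&=n\E\,\partial_\theta^jf_\theta+O(\sqrt NV),\qquad j=1,2,\label{E1}\\
L(\theta_0)&=\textstyle\sum_lf_{\theta_0,l}+O(|\theta_0|V^2),\label{E2}\\
L'(\theta_0)&=\textstyle\sum_l\xi_l+O(V^2),\label{E3}\\
\tilde\omega/\omega&=1+O(V/\sqrt N).\label{E4}
\end{align}
\end{lemma}

\begin{proof}
For a function $F(d,w)$, let $\|F\|_*$ be the maximum over $d$ of $\sup_w|F|$ plus the $L^1$ norms of $\partial_{w_1}F(\cdot,1)$, $\partial_{w_2}F(1,\cdot)$ and $\partial_{w_1}\partial_{w_2}F$. Integration by parts gives, simultaneously for all $F$,
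\[
\Big|\sum_l(\rho F)(D_l,W_l)-n\E\rho F\Big|\le C\sqrt NV\|F\|_* .
\]
Let $\Psi$ be one of $f/\theta$, $\partial_\theta f$ and $\partial^2_\theta f$. Let $\tilde\Psi$ be the same function with $q_k$ replaced by $\tilde q_k$ and $w_k$ replaced by $w_k+e_k(w_k)$. Lemma \ref{smooth} and \eqref{marg} give
\[
\|\Psi/\rho\|_*\le C,\qquad \|(\tilde\Psi-\Psi)/\rho\|_*\le CV/\sqrt N .
\]
Apply the preceding inequality to $\tilde\Psi-\Psi$, and then Taylor's formula to its expectation, with the fitted margins held fixed. We obtain
\begin{equation}\label{lin}
\sum_l\tilde\Psi_l=\sum_l\Psi_l+n\sum_k\E\{\delta_kq_k\partial_{q_k}\Psi+e_k(W_k)\partial_{w_k}\Psi\}+O(V^2).
\end{equation}
The middle term is $O(\sqrt NV)$, and so is $\sum_l\Psi_l-n\E\Psi$. This proves \eqref{E1}. For $\Psi=f_{\theta_0}/\theta_0$, the middle term vanishes by the last claim of Lemma \ref{smooth}. This proves \eqref{E2}.

For $\Psi=\partial_\theta f_{\theta_0}$, the $k$th part of the middle term is $N\{A_k\delta_k+\int_0^1B_ke_k\}$. By Lemma \ref{smooth}, $A_k$ and $B_k(w)$ are smooth in $(\theta_0,q,w)$ up to the boundary. They vanish at $\theta_0=0$, where $\partial_\theta f=\partial_\theta r$ integrates to zero over $X_{3-k}$ identically in $(q_k,w_k)$.

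Put $F_k(w)=\int_w^1B_k$ and $\pi_k=\pi_{G_k}(F_k\circ\bar G_k)$. Integration by parts and Lemma \ref{beta}(a) give
\[
\int_0^1B_ke_k=(\E_{\tilde G_k}-\E_{G_k})F_k\circ\bar G_k=\frac1{m_k}\sum_lD_{kl}\pi_k(X_{kl})+O(\Delta_k).
\]
The left side is $O(V/\sqrt N)$, and hence so is the average on the right. Replacing $m_k$ by $nq_k$ therefore costs $O(V^2/N)$. This proves \eqref{E3} with
\[
\zeta_k=q_{3-k}\{A_k(D_k-q_k)+D_k\pi_k(X_k)\}.
\]
This expression agrees with the definition in Section 3.1, because
\[
-\I_{\theta k}=q_1q_2\big(A_k/q_k,\ \Cov_{G_k}(F_k\circ\bar G_k,T)^\top\big),\qquad \J_{kk}=\mathrm{diag}\big(1/(p_kq_k),\ q_k\Cov_{G_k}T\big).
\]
By Lemma \ref{smooth}, $\partial_\theta f_{\theta_0}$ is orthogonal to each $\zeta_k$. Together with Lemma \ref{beta}(a), this gives the moment claims.

Regarding $\pi_k$ as a function of $w_k$, we have
\begin{align*}
\frac{\Var(\zeta_1+\zeta_2)}{q_1q_2}={}&\sum_kq_{3-k}\{A_k^2p_k+\mathcal B_{G_k}(F_k)\}\\
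&+2q_1q_2\iint(A_1+\pi_1)(A_2+\pi_2)\{c_{\theta_0}(q_1w_1,q_2w_2)-1\}\,dw_1dw_2 .
\end{align*}
This is $O(\max_kq_k)$. It is uniformly Lipschitz in $q$, since projections are contractions. By Lemma \ref{beta}(c) and polarization, replacing $G_k$ by $\tilde G_k$ changes $\int\pi_kF$ by $O(\sqrt{\Delta_k})$ for every $F$ bounded in $C^1$. Replacing the two beta laws in turn thus changes the display by $O(V/\sqrt N)$. Since $\I/(q_1q_2)$ is smooth, bounded below and free of $G_1,G_2$, we obtain \eqref{E4}.
\end{proof}

\subsection*{Proof of Theorem \ref{t1}}

On $\mathcal G$, Lemma \ref{smooth} and \eqref{E1} give, for $|\theta|\le K_1$,
\[
L(\theta)-L(\theta_0)\le-cN(\theta-\theta_0)^2+C\sqrt NV|\theta-\theta_0| .
\]
Together with Lemma \ref{large}, this shows that any global maximizer $\tilde\theta$ satisfies
\begin{equation}\label{loc}
|\tilde\theta-\theta_0|\le CV/\sqrt N,\qquad\text{while}\qquad L''(\theta)=-n\I\{1+O(|\theta-\theta_0|+V/\sqrt N)\}.
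\end{equation}
Hence $\Lambda=L'(\theta_0)^2(n\I)^{-1}\{1+O(V/\sqrt N)\}$. Put $Y=\sum_l\xi_l/\sqrt{n\E\xi^2}$. Since $L'(\theta_0)=O(\sqrt NV)$, \eqref{E3} yields
\[
\sqrt{\Lambda'}=|Y|+O(V^2/\sqrt N)\qquad\text{on }\mathcal G .
\]
By \eqref{E4}, the same is true of $\sqrt{\tilde\omega\Lambda}$.

Let $0\le x\le N^{1/6}$ and $t=t_1(1+x)$, where $t_1$ is a large constant. Then $|P(\Lambda'>x^2)-P(|Y|>x)|$ is at most
\[
P(\mathcal G^c)+P\Big(\big||Y|-x\big|\le\frac{Ct^2}{\sqrt N}\Big)+\sum_{t-1\le j\le\sqrt N}P\Big(\big||Y|-x\big|\le\frac{C(j+1)^2}{\sqrt N},\ V>j\Big).
\]
By Lemma \ref{control}, the first and third terms total at most $Ce^{-x^2}/\sqrt N$. By Lemma \ref{expand}, Cram\'er's theorem applies to $\pm Y$ with $\epsilon=C/\sqrt N$. It bounds both the second term and $|P(|Y|>x)-2\bar\Phi(x)|$ by $C(1+x^3)\bar\Phi(x)/\sqrt N$. This proves \eqref{cr}. The bound \eqref{be} follows from \eqref{cr} for $y\le N^{1/3}$, and from monotonicity of the tails for larger $y$. \qed

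\subsection*{Proof of Theorem \ref{t2}}

We use the lemmas with $K=1$, so all constants are absolute. By right-continuity it suffices to treat $0<x\le c_1\sqrt N$, where $c_1$ is a small constant chosen last.

For small $|\vartheta|$, expanding $r\log r$ and $r\log^2r$ about $r=1$ and using Lemma \ref{smooth} gives
\[
\E_\vartheta f_\vartheta\asymp q_1q_2\vartheta^2,\qquad \Var_\vartheta f_\vartheta=2\E_\vartheta f_\vartheta\,\{1+O(|\vartheta|)\}.
\]
So there is $\vartheta>0$ with $n\E_\vartheta f_\vartheta=x^2/2$ and $\vartheta\asymp x/\sqrt N$. Put
\[
Y=\frac1x\Big(\sum_lf_{\vartheta,l}-\frac{x^2}2\Big).
\]
Under $P_\vartheta$, this sum satisfies the conditions of Lemma \ref{control}(b), and its variance is $v^2=1+O(\vartheta)$. For the whole sample, $dP_0/dP_\vartheta=e^{-x^2/2-xY}$.

The function $L$ does not depend on the null value, so we may apply the lemmas with $\vartheta$ as the true parameter. From now on $V=V_\vartheta$ and $\mathcal G=\{V\le\eta\sqrt N\}$. By Lemma \ref{control}(a) and (c), $\mathcal G^c$ has probability at most $Ce^{-cN}$ under both $P_\vartheta$ and $P_0$.

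By \eqref{loc}, there is an absolute $\epsilon_0>0$ such that, on $\mathcal G$, the interval $[-\epsilon_0,\epsilon_0]$ contains $\tilde\theta$ and $L''\le-cN$ on it. We may assume $\vartheta\le\epsilon_0/2$. Define
\[
\mathcal A_\pm=\Big\{\sup_{0<\pm\theta\le\epsilon_0}L(\theta)>x^2/2\Big\}.
\]
Since $L(0)=0$ and $L$ is concave on that interval, $\{\Lambda>x^2\}$ is the disjoint union of $\mathcal A_+$ and $\mathcal A_-$ on $\mathcal G$.

The event $\mathcal A_+$ says that $R(\theta)=\{L(\theta)-x^2/2\}/\theta$ has a positive supremum on $(0,\epsilon_0]$. Now
\[
\theta^2R'(\theta)=\frac{x^2}2+\int_0^\theta uL''(u)\,du,\qquad
0=\frac{x^2}2+\int_0^\vartheta u\,n\E_\vartheta\partial_\theta^2f_u\,du .
\]
The second identity uses $f_0=0$ and $\E_\vartheta\partial_\theta f_\vartheta=0$. By \eqref{E1}, $\theta^2R'(\theta)$ is $O(\vartheta^2\sqrt NV)$ at $\theta=\vartheta$. Its derivative is at most $-cN\theta$. So $R$ is maximized within $O(\vartheta V/\sqrt N)$ of $\vartheta$, and $|R'|\le C\sqrt NV$ between $\vartheta$ and the maximizer. Hence $\sup R=R(\vartheta)+O(\vartheta V^2)$, and \eqref{E2} gives
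\[
\frac\vartheta x\sup R=Y+O(V^2/\sqrt N)\qquad\text{on }\mathcal G .
\]

Thus, on $\mathcal G$, the events $\mathcal A_+$ and $\{Y>0\}$ can differ only when $|Y|\le CV^2/\sqrt N$. By Lemma \ref{control}(b),
\[
\E_\vartheta\Big\{e^{-xY};\ |Y|\le\frac{CV^2}{\sqrt N},\ \mathcal G\Big\}\le\frac C{\sqrt N}\sum_{j\ge0}(j+1)^2e^{Cc_1(j+1)^2-cj^2}\le\frac C{\sqrt N},
\]
provided $c_1$ is small. For small $c_1$ we also have $e^{-cN}\le Ce^{-x^2/2}/\sqrt N$. Therefore
\[
P_0(\mathcal A_+)=e^{-x^2/2}\big[\E_\vartheta\{e^{-xY};Y>0\}+O(N^{-1/2})\big].
\]

Let $\mathcal M(u)=e^{u^2/2}\bar\Phi(u)$. The function $y\mapsto e^{-xy}1(y>0)$ has total variation $2$. So, by the Berry--Esseen theorem, the last expectation is $\mathcal M(xv)+O(N^{-1/2})$. Since $|u\mathcal M'(u)|\le C/(1+u)$ and $v=1+O(x/\sqrt N)$, it equals $\mathcal M(x)+O(N^{-1/2})$. Finally $\mathcal M(x)\asymp1/(1+x)$, so
\[
P_0(\mathcal A_+)=\bar\Phi(x)\{1+O((1+x)/\sqrt N)\}.
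\]
The same argument with $\vartheta<0$ treats $\mathcal A_-$. Adding the two estimates proves the theorem. \qed

\subsection*{Proof of Theorem \ref{t3}}

We first prove (b). We also allow $\lambda=0$ with $nq_1,nq_2\to\infty$, in which case the limit is zero. In either case $\delta_k$ and $\sup|e_k|$ tend to zero in probability, the latter by Lemma \ref{beta}(b). Lemma \ref{expand} gives $\omega\to1$ and $\tilde\omega\xrightarrow{P}1$. The binomial count $m_{11}$ converges in distribution to $\Xi$.

Uniformly on compact sets of $\theta$, the contribution of an observation to $L$ is
\[
\begin{cases}
\log\sigma(\theta)+o_P(1),&D=(1,1),\\
\tilde q_2\{1-\sigma(\theta)+o_P(1)\},&D=(1,0),\\
\tilde q_1\{1-\sigma(\theta)+o_P(1)\},&D=(0,1),\\
\tilde q_1\tilde q_2\{\sigma(\theta)-1+o_P(1)\},&D=(0,0).
\end{cases}
\]
Summing gives $L(\theta)=\mathcal L(\sigma(\theta))+o_P(1)$, where $\mathcal L(s)=m_{11}\log s-\lambda(s-1)$.

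It remains to control large $|\theta|$. When the prevalences are small, the observations counted in Case 2 of Lemma \ref{large} can be taken with $D_1=0$. Cases 2 and 3 then use only two facts. The quantities $\delta_k$ and $\sup|e_k|$ are small, and the counting functions for $d=(1,0)$ and $d=(0,1)$ are within $\eta\nu(d)$ of their means. Both hold with probability tending to one, and hence so does \eqref{far} for $\theta\ge K_0$. If $\lambda>0$, its right side is negative for all $\theta\ge K'$, with probability close to one when $K'$ is large. If $\lambda=0$, it is at most $CN\to0$ on the event $m_{11}=0$.

For $\theta\le-K'$, \eqref{frank} gives $c_\theta\le\epsilon$ on $[0,1/4]^2$, where $\epsilon\to0$ as $K'\to\infty$. Using $r\le1/\tilde p_k$ when only taxon $k$ is absent, we get
\[
\sup_{\theta\le-K'}L(\theta)\le m_{11}\log\epsilon+2\lambda+\lambda(\epsilon-1)+o_P(1)=\mathcal L(\epsilon)+2\lambda\epsilon+o_P(1).
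\]
Letting $K'\to\infty$ shows that
\[
\Lambda/2=\sup_{s>0}\mathcal L(s)-\mathcal L(\sigma(\theta_0))+o_P(1).
\]
Evaluating the supremum proves (b).

In (a), sufficiency follows from Theorem \ref{t1}. If $N\not\to\infty$, pass to a subsequence along which $N$ converges to a finite limit, $\theta_0$ converges, and each $nq_k$ is either bounded or divergent. If some $nq_k$ is bounded, then $P(m_k=0)$ stays away from zero, and so does $P(\Lambda'=0)$. Otherwise $q_k=N/(nq_{3-k})\to0$ for both $k$, and the limit just found is discrete. Neither case is compatible with a $\chi^2_1$ limit.

For (c), Stirling's formula gives $P(\Xi=j)\ge ce^{-x_j^2/2}/\sqrt\lambda$, while $P(\chi^2_1>x^2)\asymp e^{-x^2/2}/(1+x)$. \qed

\subsection*{Proof of Theorem \ref{t4}}

Lemma \ref{large} is not needed here, because $\theta$ is restricted to a compact interval. The conclusions of Lemma \ref{smooth} hold conditionally on $z$. It therefore suffices to construct a variable $V$ that satisfies Lemma \ref{control} and the expansions of Lemma \ref{expand}.

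Let $\Gamma$ be the box in which each logistic coefficient is within one of its true value and all other parameters lie in $[-K-1,K+1]$. On $\Gamma$ we have $q_k(z)\asymp q_k$ and $1-q_k(z)\ge c$. The beta shapes stay in a compact subset of $(0,\infty)^2$, so each parameter derivative of $\bar G_k(x)$ is bounded uniformly in $x$. By Lemma \ref{smooth}, $f/\theta$ and each of its parameter derivatives are $O(\rho)$. Each derivative of positive order of the marginal log-density $\ell_k$ is $O\{q_k+D_k(1+|T(X_k)|)\}$.

Let $V$ be the maximum of $1$ and the finitely many quantities $\nu^{-1/2}\sup_\Gamma|\sum_l(\Psi_l-\E\Psi)|$, for the following choices:
\begin{itemize}
\item $\Psi$ is $f/\theta$ or one of its derivatives of order at most three, and $\nu=N$;
\item $\Psi$ is a first or second derivative of $\ell_k$, and $\nu=nq_k$;
\item $\Psi$ is the conditional version, given $z$, of an entry of $\I/(q_1q_2)$, $\I_{\theta k}/(q_1q_2)$, $\J_{kk}/q_k$ or $\Cov(g_1,g_2)/(q_1q_2)$, and $\nu=n$.
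\end{itemize}
In the third group the denominators are fixed at their true values, so these functions of $z$ and their parameter derivatives are bounded.

On a box, the supremum of a smooth function is at most a constant times the sum of the $L^1$ norms of the function and its mixed derivatives of order at most one in each coordinate. By the bounds of Bernstein and Minkowski, the $L^j$ norm of $V$ is thus at most $C(\sqrt j+j/\sqrt N)$ for $j\ge2$. This gives Lemma \ref{control}(a). Since $V$ is subadditive over half-samples, part (b) follows as before. For part (c), only the expectations in the first group depend on the true $\theta_0$, and they change by $O(|\theta_0|q_1q_2)$.

On $\Gamma$, the expected marginal log-likelihood falls by at least $cq_k$ times the squared distance from the true $\gamma_k$. This follows from the corresponding bounds for the Bernoulli and beta laws given $z$, and from the condition on $\E zz^\top$. In particular, $\J_{kk}\succeq cq_kI$. On $\mathcal G$, the maximizer over $\Gamma$ therefore satisfies $|\tilde\gamma_k-\gamma_k|\le CV/\sqrt{nq_k}$ and is an interior point. By concavity, its logistic part is the unrestricted maximizer. The score equation then gives
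\[
\tilde\gamma_k-\gamma_k=(n\J_{kk})^{-1}\sum_lg_{kl}+O\{V^2/(nq_k)\}.
\]

For $\Psi$ equal to $f/\theta$, $\partial_\theta f$ or $\partial_\theta^2f$, Taylor's formula yields the analogue of \eqref{lin},
\[
\sum_l\tilde\Psi_l=\sum_l\Psi_l+n\sum_k\E(\partial_{\gamma_k}^\top\Psi)(\tilde\gamma_k-\gamma_k)+O(V^2).
\]
This proves \eqref{E1}. It proves \eqref{E2} because $\E\,\partial_{\gamma_k}f_{\theta_0}=0$, and \eqref{E3} by the definition of $\zeta_k$. The entries of $\I_{\theta k}\J_{kk}^{-1}$ are $O(q_{3-k})$ and vanish at $\theta_0=0$. This gives the claims about $\xi$ and $\omega$. Finally, $\omega$ is a Lipschitz function of the normalized matrices in the third group, which gives \eqref{E4}. The proofs of Theorems \ref{t1} and \ref{t2} now apply unchanged. \qed

\end{document}
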